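\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Minimal translation hypersurfaces with arbitrary generating curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal hypersurfaces of $\R^4$ which are sums of three curves, with no assumption on the curves: they are cylinders over the minimal translation surfaces of $\R^3$. This extends a theorem of Dillen--Verstraelen--Zafindratafa on plane generating curves in orthogonal position. The corresponding statement in $\R^{n+1}$ turns out to be false for every $n\geq 4$, with counterexamples given by sums of helices. For the proof, we show that the generating curves of a non-cylindrical solution in $\R^4$ would be abelian integrals, and we study the poles of their differentials.
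\end{abstract}

\maketitle

\section{Introduction}

A \emph{translation hypersurface} of $\R^{n+1}$ is a hypersurface with a parametrization
\[
X(t_1,\dots,t_n)=\gamma_1(t_1)+\dots+\gamma_n(t_n)\,.
\]
The curves $\gamma_i$ are its \emph{generating curves}. The oldest minimal example with two curved generators is Scherk's surface $z=\log\cos y-\log\cos x$. Lie noticed that the helicoid, being the sum of a helix with itself, is another one.

For $n=2$, the classification of the minimal translation surfaces has its origin in the work of Lie and Darboux, \cite{Da}, and is now complete. Dillen, Van de Woestyne, Verstraelen and Walrave, \cite{DVVW}, treated the case of one plane generating curve. The general case was solved by L\'opez--Perdomo, \cite{LP}, and Hasanis--L\'opez, \cite{HL}. Apart from the plane and the surfaces of Scherk, one finds a family of surfaces $\gamma(s)+\gamma(t)$, where the tangent vectors of $\gamma$ lie on a quadratic cone.

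For $n\geq 3$, Dillen--Verstraelen--Zafindratafa, \cite{DVZ}, proved that a minimal graph
\begin{equation}\label{eq:graph}
x_{n+1}=f_1(x_1)+\dots+f_n(x_n)
\end{equation}
is a hyperplane or a cylinder over Scherk's surface. Here, the generating curves are plane curves in a very special position. Further cases, again with a prescribed position of the summands, have been considered since (see, for example, \cite{MM}). The problem of dropping such restrictions, by admitting curves in arbitrary planes or non-planar curves, is raised by Aydin in \cite[Problem 1]{Ay}. In view of \eqref{eq:graph}, the first thing to decide is whether every minimal translation hypersurface is a cylinder over a surface.\footnote{For the related ansatz $f_1(x_1)+\dots+f_{n+1}(x_{n+1})=0$, there are solutions in elliptic functions which are special to $\R^4$; see \cite[Section II]{Ho} and \cite{Tk}.}

We answer this question in all dimensions: the answer is positive for $n\leq 3$ and negative for $n\geq 4$ (Corollary \ref{cor:threshold}). The main part is the case $n=3$, where we obtain a complete classification for arbitrary generating curves (Theorem \ref{thm:main} and Corollary \ref{cor:R4}). The counterexamples for $n\geq 4$ are the graphs of $\sum_j a_j\arg z_j$. These are known to be minimal, \cite{HT,LL}, and we only add the observation that they are translation hypersurfaces. We do not classify all solutions for $n\geq 4$.

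For $n=3$, minimality is equivalent to a three-term identity
\[
|v_2\wedge v_3|^2\,h_1+|v_1\wedge v_3|^2\,h_2+|v_1\wedge v_2|^2\,h_3=0\,,
\]
where $v_i=\gamma_i'$ and $h_i=\det(v_i',v_1,v_2,v_3)$. As in Lie's theory of surfaces of double translation, we look at the curves of tangent directions in complex projective space and regard the $\gamma_i$ as abelian integrals. At a pole of $d\gamma_1$, the first term of the identity disappears. What remains is the equation of \cite{HL,LP} for a complex, possibly degenerate, metric. This leaves a short list of configurations, and each of them is incompatible with the identity in Euclidean space.

\section{Translation hypersurfaces}

\begin{definition}
Let $\gamma_i: I_i\rightarrow\R^{n+1}$, for $1\leq i\leq n$, be smooth curves on open intervals. If $X=\sum_i\gamma_i(t_i)$ is an immersion of $I_1\times\dots\times I_n$, we call it a \emph{translation hypersurface}. Its \emph{rank} is the maximal rank of its Gauss map $N$.
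\end{definition}

We write $v_i=\gamma_i'$. Since the mixed derivatives of $X$ vanish, the second fundamental form is diagonal, with entries $N\cdot v_i'$.

\begin{lemma}\label{lem:reduction}
A minimal translation hypersurface of rank $r$ is everywhere tangent to a fixed subspace $L$ of dimension $n-r$. Locally, it is the product of $L$ with a minimal translation hypersurface of $L^\perp\cong\R^{r+1}$.
\end{lemma}
\begin{proof}
Choose a point $t^0$ of maximal rank. After renumbering, we have $N\cdot v_i'=0$ for $i>r$ on a box around $t^0$. There, $N$ does not depend on $t_{r+1},\dots,t_n$, and is therefore orthogonal to the span $L$ of the vectors $v_i(t_i^0)$, $i>r$. Minimal hypersurfaces are real analytic, so that $N\perp L$ everywhere. Hence the hypersurface is locally a product $S\times L$, with $S$ minimal. At every point, $r$ of the projections of the $v_i$ to $L^\perp$ are independent, and the sum of the corresponding projected curves parametrizes a translate of $S$ near this point.
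\end{proof}

From now until the end of Section \ref{sec:poles}, let $n=3$. We extend the scalar product bilinearly to $\C^4$ and set
\[
G(u,v):=(u\cdot u)(v\cdot v)-(u\cdot v)^2\,,\qquad h_i:=\det(v_i',v_1,v_2,v_3)\,.
\]
The hypersurface is minimal if and only if
\begin{equation}\label{eq:main}
G(v_2,v_3)\,h_1+G(v_1,v_3)\,h_2+G(v_1,v_2)\,h_3=0\,.
\end{equation}
A reparametrization replaces a pair $(v_i,v_i')$ by $(cv_i,c^2v_i'+bv_i)$. This multiplies the left-hand side of \eqref{eq:main} by $c^3$.

We use the same letter for a nonzero vector and for the corresponding point of $\PP^3=\PP(\C^4)$. A point, line or plane of $\PP^3$ is \emph{real} if it is invariant under complex conjugation.

\begin{lemma}\label{lem:real}
\begin{itemize}
\item[(i)] If $u$ and $v$ span a real line of $\PP^3$, then $G(u,v)\neq 0$.
\item[(ii)] For every $e\in\PP^3$, the real points $v$ with $G(e,v)=0$ lie in a plane.
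\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because the scalar product is nondegenerate on every real subspace. It implies (ii) for real $e$. If $e\cdot e=0$, then $G(e,v)=0$ means $e\cdot v=0$. Otherwise, we may assume that $e\cdot e=1$ and $\operatorname{Im}e\neq0$. Then $e\cdot v=\pm|v|$ is real, so that $(\operatorname{Im}e)\cdot v=0$.
\end{proof}

Next, we solve the two-term version of \eqref{eq:main}. When $q$ is the Euclidean form, the symmetric form $A$ below is the one found in \cite{LP} and \cite[Section 4]{HL}.

\begin{lemma}\label{lem:surface}
Let $U$ be a complex vector space of dimension three, with a volume form $[\,\cdot,\cdot,\cdot\,]$ and a quadratic form $q$. Let $x(s)$ and $y(t)$ be smooth curves in $U$ such that
\begin{equation}\label{eq:twoterm}
q(y)\,[x',x,y]+q(x)\,[y',x,y]=0\,,
\end{equation}
where none of the four factors vanishes. Then there is a symmetric bilinear form $A$ with
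\begin{equation}\label{eq:A}
[x',x,\cdot\,]=q(x)\,A(x,\cdot)\,,\qquad [y',y,\cdot\,]=q(y)\,A(y,\cdot)\,,
\end{equation}
and one of the following holds.
\begin{itemize}
\item[(i)] Both curves lie on the smooth conic $A(u,u)=0$ of $\PP(U)$. The $U$-valued forms $x\,ds$ and $y\,dt$ are pullbacks of one and the same rational form on this conic, whose polar divisor is the divisor of zeros of $q$.
\item[(ii)] The curves lie on two distinct lines of $\PP(U)$. Each of $x\,ds$ and $y\,dt$ is the pullback of a rational form on its line, whose polar divisor is the divisor of zeros of $q$ plus the intersection point of the lines.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\alpha=[x',x,\cdot\,]/q(x)$ and $\beta=[y',y,\cdot\,]/q(y)$, and let $U_x$, $U_y$ be the spans of the two curves. They have dimension at least two. Equation \eqref{eq:twoterm} reads $\alpha(y)=\beta(x)$, so this function equals $A(x,y)$ for a bilinear form $A$ on $U_x\times U_y$.

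Suppose that $U_x=U$. A plane curve whose tangents are concurrent is a line, and hence the forms $\alpha(s)$ span $U^*$. Thus $A$ has rank $\dim U_y\geq2$. This forces $U_y=U$, since otherwise the forms $\beta(t)$ would all be proportional. We have $A(x,x)=A(x,x')=0$, and differentiation gives $A(x',x)=0$. As the $x\wedge x'$ span $\Lambda^2U$, the form $A$ is symmetric. It has rank three and satisfies \eqref{eq:A}.

By symmetry, the remaining case is $U_x=\ker\ell_x$ and $U_y=\ker \ell_y$, for linear forms $\ell_x,\ell_y$. These are independent, because $\alpha(y)\neq0$. Separating variables in $\alpha(y)=\beta(x)$ gives \eqref{eq:A}, with $A$ a nonzero multiple of $\ell_x\otimes\ell_y+\ell_y\otimes\ell_x$.

Finally, let $c(z)$ be a quadratic parametrization of the conic, or a linear parametrization of the line $\ell_x=0$. Writing $x\,ds=c(z)\,dz/\sigma$, we obtain from \eqref{eq:A}
\begin{equation}\label{eq:sigma}
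\sigma\,[c_z,c,\cdot\,]=q(c)\,A(c,\cdot)\,.
\end{equation}
Therefore, $\sigma$ is a nonzero constant multiple of $q(c)$ in the first case, and of $q(c)\ell_y(c)$ in the second case. The same computation applies to $y$.
\end{proof}

Our aim is to show that the rank cannot be three. In Sections \ref{sec:coplanar} and \ref{sec:poles}, we argue by contradiction and assume that
\begin{equation}\label{eq:assumption}
\text{\eqref{eq:main} holds, and $h_1h_2h_3$ vanishes nowhere.}
\end{equation}

\begin{definition}
The \emph{direction variety} $C_i\subset\PP^3$ is the Zariski closure of the set of points $v_i(t)$, $t\in I_i$.
\end{definition}

By the descending chain condition, we may shrink $I_i$ so that $C_i$ does not change under any further shrinking. Then $C_i$ is irreducible. It is invariant under conjugation, and has positive dimension by \eqref{eq:assumption}. We will pass to smaller intervals without further mention.

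\section{Coplanar direction varieties}\label{sec:coplanar}

\begin{proposition}\label{prop:coplanar}
Under the assumption \eqref{eq:assumption}, no two of the $C_i$ lie in a common plane.
\end{proposition}
\begin{proof}
Suppose that $v_2$ and $v_3$ take values in a hyperplane $H\subset\R^4$, with unit normal $\nu$ and volume form $[\,\cdot,\cdot,\cdot\,]$. Since $h_2\neq0$, we can parametrize $\gamma_1$ so that $v_1=\nu+p$ with $p\in H$. Then $p'\neq0$, and we may assume that $p\neq0$. Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:coplanar}
G(v_2,v_3)\,[p',v_2,v_3]+q_p(v_3)\,[v_2',v_2,v_3]+q_p(v_2)\,[v_3',v_2,v_3]=0\,,
\end{equation}
where $q_p(v):=(1+|p|^2)(v\cdot v)-(p\cdot v)^2$ is positive definite on $H$.

We first show that $C_2\cup C_3$ lies on a conic. Let $r$ be the dimension of the span of the vectors $p(t_1)$. The form $q_p$ is the image of $\frac12I+p\otimes p$ under the linear automorphism $S\mapsto(\operatorname{tr}S)I-S$. For $r=1$, the forms $q_p$ span a space of dimension two. For $r=2$, the tensors $p\otimes p$ span a space of dimension three which does not contain $I$. For $r=3$, they span a space of dimension at least five, because a connected set of directions which is not contained in a line lies on at most one conic. In each case, the span of the $q_p$ has larger dimension than the span of the $p'$.

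Consequently, some linear combination of the equations \eqref{eq:coplanar}, for several values of $t_1$, has the form \eqref{eq:twoterm} with $q\neq0$. Either $q$ vanishes on both $C_2$ and $C_3$, or Lemma \ref{lem:surface} applies. As $h_2\neq 0$, it follows that $C_2$ and $C_3$ are two distinct lines or one and the same smooth conic.

\emph{Case 1: two lines.} Let $e$ be a real unit vector representing their intersection. We may write
\[
v_2=f_2+xe\,,\quad v_2'=k(x)e\,,\qquad v_3=f_3+ye\,,\quad v_3'=l(y)e\,,
\]
with constant unit vectors $f_2,f_3\perp e$ and $kl\neq0$. With $p'=a_0e-a_1f_2-a_2f_3$ and $c=f_2\cdot f_3$, equation \eqref{eq:coplanar} reads
\begin{equation}\label{eq:lines}
(1-c^2+x^2+y^2-2cxy)(a_0+a_1x+a_2y)+k(x)\,q_p(v_3)+l(y)\,q_p(v_2)=0\,.
\end{equation}
Here, $q_p(v_2)$ and $q_p(v_3)$ are quadratic in $x$ and $y$ respectively, both with leading coefficient $q_p(e)>0$. Hence $k=\sum k_jx^j$ and $l=\sum l_jy^j$ are polynomials of degree at most three. The coefficients of $x^3y^2$, $x^2y^3$ and $x^2y^2$ give $k_3=l_3=0$ and $k_2=-l_2$. The coefficients of $x^3$ and $y^3$ then give $a_1=a_2=0$.

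Thus $p=p_0+ze$, with $p_0$ constant and $z$ a coordinate on $I_1$. Both $q_p(v_2)$ and $q_p(v_3)$ are monic quadratic polynomials in $z$, so $a_0$ is a polynomial of degree at most two in $z$. The coefficient of $z^2$ in \eqref{eq:lines} shows that $k(x)+l(y)$ is a constant multiple of $1-c^2+x^2+y^2-2cxy$. Since $k_2=-l_2$, this multiple is zero, and $k=-l$ is constant. The coefficients of $x^2$ and $y^2$ in \eqref{eq:lines} now give $k=l$, which contradicts $kl\neq0$.

\emph{Case 2: a smooth conic.} Let $c$ be a real quadratic parametrization, and write
\[
v_2=c(s)\,,\quad v_2'=k(s)c'(s)\,,\qquad v_3=c(t)\,,\quad v_3'=l(t)c'(t)\,.
\]
We have $c(s)\times c(t)=(t-s)B(s,t)$, where $B$ has degree one in each variable. Fix $t_1$ and put $Q(t):=q_p(c(t))$. Then \eqref{eq:coplanar} becomes
\[
(t-s)(B\cdot B)(p'\cdot B)+\kappa\,\big(k(s)Q(t)-l(t)Q(s)\big)=0\,,
\]
with a constant $\kappa\neq0$. In particular, $k$ and $l$ are polynomials. The quartic $Q$ has four non-real roots $s_0,\bar s_0,s_1,\bar s_1$, counted with multiplicity. For $s=s_0$, we find that $(t-s_0)(B\cdot B)(p'\cdot B)$ is a constant multiple of $Q(t)$.

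The factor $p'\cdot B$ is not identically zero, since the real vector $p'$ is not proportional to $c(s_0)$. The factor $B\cdot B$ does not vanish at $t=\bar s_0$, by Lemma \ref{lem:real} (i). Comparing degrees, the roots of $B\cdot B$ are $s_1$ and $\bar s_1$, and these differ from $s_0$ and $\bar s_0$. So $u=c(s_0)$, $w=c(s_1)$ and $\bar w$ are distinct points of the smooth conic $q_p=0$, with
\[
G(u,w)=G(u,\bar w)=0\,.
\]
The polar form of $q_p$ does not vanish on two distinct points of this conic. This rules out $p\cdot u=0$, which would give $u\cdot u=u\cdot w=0$, and likewise $p\cdot w=0$. Normalize so that $p\cdot u=p\cdot w=\sqrt{1+|p|^2}$. Then $u\cdot u=w\cdot w=1$, and the same remark on the polar form leaves only $u\cdot w=u\cdot\bar w=-1$.

In an orthonormal basis of $p^\perp\subset H$, the components of $u$ and $w$ orthogonal to $p$ are $\frac{i}{|p|}(\cos\theta,\sin\theta)$ and $\frac{i}{|p|}(\cos\varphi,\sin\varphi)$, for some $\theta,\varphi\in\C$. We obtain
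\[
\cos(\theta-\varphi)=1+2|p|^2=-\cos(\theta-\bar\varphi)\,.
\]
The first equation gives $\operatorname{Re}(\theta-\varphi)\in2\pi\Z$, and the second gives $\operatorname{Re}(\theta-\varphi)\in\pi+2\pi\Z$. This is a contradiction.
\end{proof}

\section{Poles of the generating curves}\label{sec:poles}

We keep the assumption \eqref{eq:assumption}. All statements of this section remain valid after a permutation of the indices.

For fixed $t_1$, the normal $N$ is an immersion of $I_2\times I_3$ into the unit sphere of $v_1^\perp$. We can therefore choose three values of $(t_2,t_3)$ with independent normals. For these values, \eqref{eq:main} is a linear system which determines $v_1'$ modulo $v_1$. By Cramer's rule, $v_1'$ is, modulo $v_1$, a rational function of $v_1$ with real coefficients, homogeneous of degree two. We use this function to define $v_1'$ at the general point of $C_1$, and similarly for $C_2$ and $C_3$. By Zariski density, \eqref{eq:main} holds for all complex $v_i\in C_i$ at which the $v_i'$ are defined.

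\begin{lemma}\label{lem:curves}
Each $C_i$ is a curve.
\end{lemma}
\begin{proof}
Suppose that $\dim C_3\geq2$, and fix a general $t_1\in I_1$, with $|v_1|=1$. The projection from $v_1$ maps $C_3$ dominantly to $\PP^2$. Indeed, if $C_3$ is a plane, then $v_1\notin C_3$ by Proposition \ref{prop:coplanar}, and any other irreducible surface is a cone with at most one vertex.

There is a point $w\in C_2$, different from $v_1$, with $G(v_1,w)=0$. This is clear unless $C_2=C_1$ is a curve. In that case, the curve has degree at least three. It meets the quadric $G(v_1,\cdot)=0$ at $v_1$ with multiplicity only two, by Lemma \ref{lem:real} (i), so there is another intersection point.

Let a general $v_2\in C_2$ tend to $w$. As a function of $u=v_3$, the determinant $h_2$ is a linear form vanishing at $v_1$. By \eqref{eq:main}, it converges for general $u\in C_3$. These vectors span $\C^4$ together with $v_1$, so $h_2$ tends to a linear form $\ell_2$. Hence
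\[
G(w,u)\,\ell_1(u)+G(v_1,u)\,\ell_2(u)=0\qquad\text{on }C_3\,,
\]
where $\ell_1(u):=\det(v_1',v_1,w,u)$. We have $\ell_1\neq0$, since $w$ does not lie on the real line spanned by $v_1$ and $v_1'$.

Write $w=\alpha v_1+x$ and $u=\beta v_1+y$ with $x,y\perp v_1$. Then $x\neq0$ and $x\cdot x=0$, and the last equation takes the form
\[
(x\cdot y)\,(x\cdot y+2\alpha\beta)\,\ell_1(y)=(y\cdot y)\,\ell(y)\,,
\]
with a linear form $\ell$. If $\alpha=0$, this is a nontrivial equation in $y$ alone, which contradicts dominance. So we may take $\alpha=1$, and then, on a dense open subset of $C_3$,
\[
2\beta=\frac{(y\cdot y)\,\ell(y)}{(x\cdot y)\,\ell_1(y)}-x\cdot y\,.
\]
Since $C_3$ is invariant under conjugation, the right-hand side is a rational function with real coefficients. Restricting it to the conic $y\cdot y=0$ gives $x=\bar x$. This is impossible for a nonzero isotropic vector.
\end{proof}

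Let $\widetilde C_i$ be the normalization of $C_i$. In a local coordinate $z$, represent the map $\widetilde C_i\rightarrow\PP^3$ by a nowhere vanishing holomorphic vector $u(z)$. Then $u'\equiv\sigma_i\,du/dz$ modulo $u$, for a meromorphic function $\sigma_i\not\equiv0$. The $\C^4$-valued meromorphic form
\[
\omega_i:=\frac{u\,dz}{\sigma_i}
\]
does not depend on these choices, and it restricts to $d\gamma_i$ on $I_i$.

\begin{definition}
A \emph{pole} of $\gamma_i$ is a point of $C_i$ which is the image of a pole of $\omega_i$.
\end{definition}

The set of poles is invariant under conjugation. At a pole of $\omega_i$, the function $\sigma_i$ vanishes. Hence, for a pole $e$ of $\gamma_i$, we may substitute $(v_i,v_i')=(e,0)$ in \eqref{eq:main}. Given $e$, we equip $U=\C^4/\C e$ with
\[
q:=G(e,\cdot)\,,\qquad [a,b,c]:=\det(a,e,b,c)\,.
\]

\begin{proposition}\label{prop:pole}
Let $e$ be a pole of $\gamma_1$. Then the images of $v_2$ and $v_3$ in $U$ satisfy the hypotheses of Lemma \ref{lem:surface} on suitable subintervals. In particular, the following holds for $j=2,3$.
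\begin{itemize}
\item[(i)] The curve $C_j$ is not a line through $e$.
\item[(ii)] The form $\omega_j$ has a pole at every point of $\widetilde C_j$ lying over a pole of the rational form in Lemma \ref{lem:surface}.
\item[(iii)] The curve $\gamma_j$ has a pole, possibly $e$ itself, on a non-real line through $e$.
\end{itemize}
\end{proposition}
\begin{proof}
The substitution $(v_1,v_1')=(e,0)$ gives \eqref{eq:twoterm}. We have to show that none of its factors vanishes identically.

Suppose that $[v_2',v_2,v_3]\equiv0$. If the image of $C_2$ in $\PP(U)$ is a curve, then all of its tangents contain the image of $C_3$. It is then a line containing this image, which contradicts Proposition \ref{prop:coplanar}. So $C_2$ is a line through $e$. By Lemma \ref{lem:real} (i), we have $q(v_2)\not\equiv0$, and hence $[v_3',v_2,v_3]\equiv0$. By the same argument, $C_3$ is a line through $e$, which again contradicts Proposition \ref{prop:coplanar}.

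Thus neither bracket vanishes identically. If $q$ vanished on one of $C_2$ and $C_3$, it would vanish on both, and they would be coplanar by Lemma \ref{lem:real} (ii). This proves the first assertion and (i). The conclusions of Lemma \ref{lem:surface} are algebraic identities and hold on all of $\widetilde C_j$, which gives (ii). Finally, a zero of $q$ in $\PP(U)$ corresponds to a non-real line through $e$, by Lemma \ref{lem:real} (i). So (iii) follows from (ii).
\end{proof}

We call the pole $e$ \emph{conical} in case (i) of Lemma \ref{lem:surface}, and \emph{split} in case (ii). For a conical pole, $C_2$ and $C_3$ are not lines. For a split pole, each of them lies in a plane through $e$.

\begin{lemma}\label{lem:existence}
Each $\gamma_i$ has a pole.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:pole} (iii), it suffices to find a pole of one of the three curves. Suppose that all $\omega_i$ are holomorphic.

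For general $v_2\in C_2$ and $v_3\in C_3$, the line $W$ through them meets $C_1$ in no third point. This is the usual argument for the trisecant lemma. If $av_2+bv_3\in C_1$ with $ab\neq0$ in a two-parameter family, then differentiation shows that $v_2'$ and $v_3'$ are dependent modulo $W$. So every tangent of $C_2$ meets every tangent of $C_3$. Then each of the two curves lies in a plane with any tangent of the other one. This makes them coplanar, contrary to Proposition \ref{prop:coplanar}.

Let $\lambda$ be a general linear form vanishing on $W$, and put
\[
T(u):=G(u,v_3)\,\lambda(v_2')+G(u,v_2)\,\lambda(v_3')\,,\qquad \eta:=\frac{T(u)}{\lambda(u)}\,\frac{dz}{\sigma_1}\,.
\]
Then $\eta$ is a meromorphic form on $\widetilde C_1$. Its poles are among the $d=\deg C_1$ zeros of $\lambda$. These zeros are simple, and the residue at each of them is $T(u)/\lambda(u')$. At a zero outside $W$, this equals $-G(v_2,v_3)$, by \eqref{eq:main}. If $C_1=C_j$ for $j=2$ or $j=3$, there is also the zero $v_j$, with residue $G(v_2,v_3)\,\sigma_j/\sigma_1$.

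By the residue theorem, $C_1$ equals $C_2$ or $C_3$. By symmetry, all three curves coincide, and
\[
d-2=\frac{\sigma_2}{\sigma_1}(v_2)+\frac{\sigma_3}{\sigma_1}(v_3)\,.
\]
So the two ratios are constant. Permuting the indices gives $(d-1)\sigma_i=\sigma_1+\sigma_2+\sigma_3$ for all $i$, and hence $d=4$. A curve of degree four has geometric genus at most three. But $C_1$ spans $\PP^3$, so the four coordinates of $\omega_1$ are independent holomorphic forms. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:conical}
If $\gamma_1$ has a conical pole and $C_1$ is not a line, then $C_2=C_3$ and $\omega_2=\omega_3$.
\end{lemma}
\begin{proof}
Let $e$ be the pole and $K\subset\PP(U)$ the conic. The second equality follows from the first one and Lemma \ref{lem:surface} (i). Suppose that $C_2\neq C_3$, and let $Y$ be the normalization of a component of $\widetilde C_2\times_K\widetilde C_3$. Identifying $U$ with a complement of $e$, we write, on $Y$,
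\[
v_2=c+\alpha e\,,\qquad v_3=c+\beta e\,,
\]
where $c$ parametrizes $K$ and $\alpha\not\equiv\beta$. Using \eqref{eq:sigma}, we find $G(v_2,v_3)=(\beta-\alpha)^2q(c)$ and
\[
h_1=(\beta-\alpha)\,[v_1',v_1,c]\,,\qquad h_2=h_3=-(\beta-\alpha)\,q(c)\,A(c,v_1)\,.
\]
With $\mu:=(v_2+v_3)/(\beta-\alpha)$, equation \eqref{eq:main} therefore becomes
\begin{equation}\label{eq:generator}
2\,[v_1',v_1,c]=A(c,v_1)\,\big(G(v_1,\mu)+G(v_1,e)\big)\,.
\end{equation}
The vector $\mu$ does not depend on the scaling of $c$, and it is a non-constant meromorphic function on $Y$. At one of its poles, let $\mu_0$ be its leading coefficient and $c_0$ the corresponding point of $K$. Then \eqref{eq:generator} gives $A(c_0,v_1)\,G(v_1,\mu_0)=0$ on $C_1$. By irreducibility and Lemma \ref{lem:real} (ii), $C_1$ lies in a plane.

Since $e\in C_1$ and $C_1$ is not a line, the image of $C_1$ in $\PP(U)$ is a line $L$. For general $v_1$, the left-hand side of \eqref{eq:generator} vanishes only for $c\in L$. On the other hand, the polar lines $A(\cdot,v_1)=0$ move in a pencil. So a general one meets $K$ in a point which is neither on $L$ nor the image of a pole of $\mu$. The right-hand side vanishes there, which is a contradiction.
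\end{proof}

We are now in a position to exclude all configurations of the three curves.

\begin{theorem}\label{thm:main}
There is no minimal translation hypersurface of rank three in $\R^4$.
\end{theorem}
\begin{proof}
Otherwise, \eqref{eq:assumption} holds on some box. We distinguish four cases.

\emph{Case 1: some, but not all, of the $C_i$ are lines.} Say that $C_3$ is a line and $C_2$ is not. Then every pole of $\gamma_1$ is split. So $C_2$ spans a real plane $\Pi_2$, which contains all poles of $\gamma_1$. By Lemma \ref{lem:surface} (ii) and Proposition \ref{prop:pole} (ii), the real point $e=C_3\cap\Pi_2$ is a pole of $\gamma_3$. It is split, because it lies in $\Pi_2$. Hence $e$ and $C_1$ span a real plane $\Pi\neq\Pi_2$.

All poles of $\gamma_1$ lie on the real line $\Pi\cap\Pi_2$, which passes through $e$. By Proposition \ref{prop:pole} (iii), one of them also lies on a non-real line through $e$, and so it equals $e$. But then $C_3$ is a line through a pole of $\gamma_1$, contrary to Proposition \ref{prop:pole} (i).

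\emph{Case 2: all $C_i$ are lines.} They are pairwise skew, so through each of their points there is a unique transversal, i.e., a line meeting all three. Let $e$ be a pole of $\gamma_i$ and $j\neq i$. By Lemma \ref{lem:surface} (ii), the polar divisor of $\omega_j$ consists of the two zeros of $G(e,\cdot)$ on $C_j$ and of the point of $C_j$ on the transversal through $e$.

These divisors have odd degree, so there is a real pole. Applying the description to it, we find that the polar divisor of $\omega_j$ is $e_j+f_j+\bar f_j$, where $e_1,e_2,e_3$ are real and collinear, and the $f_j$ are not real. We choose the labels so that $f_1,f_2,f_3$ are collinear. Then
\[
G(e_i,f_j)=G(f_i,\bar f_j)=0\qquad(i\neq j)\,.
\]
Normalize $|e_j|=1$. If $f_j\cdot f_j=0$, then $f_j$ is orthogonal to two of the $e_i$ and hence to $e_j$, contrary to Lemma \ref{lem:real} (i). So we may assume that $f_j\cdot f_j=1$.

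Write $f_j=a_j+\sqrt{-1}\,b_j$, so that $a_j\perp b_j$ and $|a_j|^2-|b_j|^2=1$. From $f_j\cdot e_i=\pm1$ for $i\neq j$, we see that $b_j$ is orthogonal to all $e_i$, and that $a_j$ is a multiple of $e_j$. Moreover, the three coplanar directions $e_i$ meet pairwise at equal angles, which must be $\pi/3$. Hence $|a_j|^2=4$ and $|b_j|^2=3$. Choose the signs of the $f_j$ so that $a_1+a_2+a_3=0$. Since the $f_j$ are linearly dependent, also $b_1+b_2+b_3=0$. Therefore,
\[
f_1\cdot\bar f_2=a_1\cdot a_2+b_1\cdot b_2=-2-\tfrac32\,,
\]
which contradicts $G(f_1,\bar f_2)=0$.

\emph{Case 3: no $C_i$ is a line, and all poles are split.} Then the $C_i$ span three distinct real planes $\ell_i=0$, and every pole lies on all of them. Let $e$ be a pole of $\gamma_1$. Since all poles lie on a real line through $e$, Proposition \ref{prop:pole} (iii) shows that $e$ is also a pole of $\gamma_2$ and of $\gamma_3$. So \eqref{eq:twoterm} holds in $U$ for all three pairs.

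Writing $[v_i',v_i,\cdot\,]=q(v_i)\,k_i(t_i)\,\ell_i$, this means $k_i\,\ell_i(v_j)=k_j\,\ell_j(v_i)$. It follows that
\[
\ell_1(v_2)\,\ell_2(v_3)\,\ell_3(v_1)=\ell_2(v_1)\,\ell_3(v_2)\,\ell_1(v_3)\not\equiv0\,.
\]
In particular, $\ell_3/\ell_2$ is constant on $C_1$, so that $\ell_1+\ell_2+\ell_3=0$ after rescaling. But then the two products are negatives of each other, a contradiction.

\emph{Case 4: no $C_i$ is a line, and some pole is conical.} Say that it is a pole of $\gamma_1$. By Lemma \ref{lem:conical}, we have $C_2=C_3$. This curve spans $\PP^3$, so the poles of $\gamma_2$ are conical as well. Applying the lemma again, the three curves coincide, and so do the three forms.

For distinct poles $e$ and $f$, substituting $(e,0)$ and $(f,0)$ in \eqref{eq:main} gives $G(e,f)\det(v_3',e,f,v_3)\equiv0$. As $C_3$ is not planar, $G(e,f)=0$. By Lemma \ref{lem:real} (i), there is thus exactly one pole $e$, and it is real.

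Let $|e|=1$ and identify $U$ with $e^\perp$. The image of the curve in $\PP(U)$ is a smooth real conic, which contains two conjugate zeros $x\neq\bar x$ of $q$. The points of $\widetilde C_1$ over $x$ and $\bar x$ are poles of $\omega_1$, and hence they map to $e$. Near a point over $x$, we can write $v_1=e+\varepsilon\,c(z)$ with $c(z_0)=x$ and $\varepsilon\to0$. With $\sigma$ as in \eqref{eq:sigma}, we have
\[
v_1'=\varepsilon\sigma\,\frac{dv_1}{dz}=\varepsilon^2\Big(\sigma\,\frac{d\log\varepsilon}{dz}\,c+\sigma c_z\Big)\,.
\]
Since $\sigma(z_0)=0$, the function $\sigma\,d\log\varepsilon/dz$ has a finite limit $\kappa$. Placing $v_2$ near a point over $\bar x$ in the same way, we get
\begin{align*}
v_1&=e+\varepsilon\,(x+o(1))\,,& v_1'&=\varepsilon^2(\kappa x+o(1))\,,\\
v_2&=e+\delta\,(\bar x+o(1))\,,& v_2'&=\delta^2(\kappa'\bar x+o(1))\,.
\end{align*}
To second order in $(\varepsilon,\delta)$, we have $G(v_1,v_2)=-2\varepsilon\delta\,x\cdot\bar x$. So the left-hand side of \eqref{eq:main} is a cubic form in $(\varepsilon,\delta)$ up to terms of smaller order, and the coefficient of $\varepsilon^2\delta$ gives
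\[
\kappa\,q(v_3)\,[x,\bar x,v_3]+2\,(x\cdot\bar x)\,[v_3',x,v_3]=0\,.
\]
By \eqref{eq:A}, this says $2(x\cdot\bar x)A(v_3,x)=\kappa[x,\bar x,v_3]$. The relation is linear in $v_3$, so it also holds for $v_3=\bar x$. We conclude that $A(\bar x,x)=0$, which is impossible for two distinct points of a smooth conic.
\end{proof}

\section{Cylinders and sums of helices}

Together with Lemma \ref{lem:reduction}, Theorem \ref{thm:main} yields the classification in $\R^4$.

\begin{corollary}\label{cor:R4}
Every minimal translation hypersurface of $\R^4$ is tangent to a constant direction. Up to a rigid motion, it is locally of the form $S\times\R$, where $S$ is a minimal translation surface of $\R^3$. Conversely, all such products are minimal translation hypersurfaces.
\end{corollary}

The surfaces $S$ are described explicitly in \cite[Theorem 1.2 and Proposition 3.1]{HL}. In higher dimensions, there are further solutions.

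\begin{example}\label{ex:helices}
Let $a_1,\dots,a_m$ be nonzero real numbers, and let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\C^m$. In $\C^m\times\R=\R^{2m+1}$, consider the helices
\[
\gamma_{2j-1}(t)=\gamma_{2j}(t)=\tfrac12\big(e^{it}\,\mathbf e_j,\ a_jt\big)\qquad(1\leq j\leq m)\,,
\]
on a box where $0<t_{2j-1}-t_{2j}<\pi$. The $j$-th complex coordinate of their sum is
\[
z_j=\cos\Big(\frac{t_{2j-1}-t_{2j}}{2}\Big)\,e^{i(t_{2j-1}+t_{2j})/2}\,.
\]
Hence the sum is a regular parametrization of a piece of the graph of
\[
F=a_1\arg z_1+\dots+a_m\arg z_m\,.
\]
The function $F$ is harmonic, and $|\nabla F|^2=\sum_ja_j^2/|z_j|^2$ is constant along $\nabla F$. So the graph is minimal (cf.\ \cite{HT,LL}). The Hessian of $F$ is nondegenerate, so that the rank is $2m$.
\end{example}

\begin{corollary}\label{cor:threshold}
\begin{itemize}
\item[(i)] The rank of a minimal translation hypersurface of $\R^{n+1}$ is never $1$ or $3$, while every even number between $0$ and $n$ occurs.
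\item[(ii)] Let $n\geq2$. All minimal translation hypersurfaces of $\R^{n+1}$ are locally cylinders over surfaces of $\R^3$ if and only if $n\leq3$.
\end{itemize}
\end{corollary}
\begin{proof}
A traceless symmetric operator cannot have rank one. Rank three is excluded by Lemma \ref{lem:reduction} and Theorem \ref{thm:main}. The even ranks are obtained from a hyperplane and by adding straight lines to Example \ref{ex:helices}. Part (ii) follows from (i) and Lemma \ref{lem:reduction}, because a cylinder over a surface has rank at most two.
\end{proof}

\begin{remark}
We do not know whether every minimal translation hypersurface of rank at least four is a cylinder over one of the graphs in Example \ref{ex:helices}.
\end{remark}

\end{document}
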